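\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Fut}{Fut}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\GO}{O}

\newcommand{\dint}{\mathrm{d}}
\newcommand{\ddbar}{i\partial\bar{\partial}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}

\title{Kähler-Einstein and K-unstable blow-ups of quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Delcroix's theorem on Kähler-Einstein metrics and
Kähler-Ricci solitons on the blow-up of a quadric along a linear subquadric.
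All cases are decided by the sign of one integral in one variable.
We use neither the theory of spherical varieties nor any existence criterion
in terms of barycenters or K-stability.
The original statement needs one correction: from dimension five on, the
blow-up along a subquadric of codimension two is K-unstable.
\end{abstract}

\maketitle

\section{Introduction}

Which blow-ups of a quadric along a linear subquadric are Kähler-Einstein?
How much theory does it take to decide?
Delcroix studied the first question in \cite{Del22}, and found in this family
infinitely many K-unstable Fano manifolds without Kähler-Ricci solitons.
We show here that the exceptional divisor and the classical continuity method
suffice to settle the whole family.

We first fix the terminology.
A Kähler form $\omega\in 2\pi c_1(X)$ on a Fano manifold $X$ is a
\emph{Kähler-Ricci soliton} if
\[ \Ric(\omega)-\omega=L_{\xi}\omega \]
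for a holomorphic vector field $\xi$, and it is \emph{Kähler-Einstein} if
$\Ric(\omega)=\omega$.
We call $X$ \emph{K-unstable} if it is not K-semistable.
A \emph{linear subquadric} $Q^k$ of the smooth quadric $Q^n\subset\bbP^{n+1}$
is a smooth $k$-dimensional section of $Q^n$ by a linear subspace $\bbP^{k+1}$.

\begin{thm}
\label{thm_main}
Let $0\leq k<n$.
If $n\geq 5$ and $2\leq k\leq n-2$, then $\Bl_{Q^k}(Q^n)$ is K-unstable and
carries no Kähler-Ricci soliton.
For every other pair $(n,k)$, it carries a Kähler-Einstein metric.
\end{thm}

This is \cite[Theorem~1.2]{Del22}, except when $k=n-2\geq 3$.
Those manifolds are asserted there to be Kähler-Einstein, and that assertion is
false.
(Statements and numbering refer to the 2019 arXiv version of \cite{Del22}; we
have not compared it with the journal text.)
The cause is an arithmetic slip.
With $N=n+2$, Section~4.4.1 of \cite{Del22} correctly reduces the codimension
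two case to the inequality
\[ \frac{2(N-3)^2(N-2)}{(N-1)(2N-5)}>N-4, \]
and then claims it for all $N\geq 5$.
But this inequality is equivalent to $N^2-9N+16<0$, which fails for
$N\geq 7$. For $N=7$ it reads $\frac{80}{27}>3$.

The proof in \cite{Del22} computes the colored fans and moment polytopes of
these manifolds, separately for semisimple and non-semisimple groups.
It then applies the barycenter criteria of \cite{DelKSSV} and \cite{DH}.
The first rests on the equivariant Yau-Tian-Donaldson theorem, and the second
on an extension of the estimates of Wang and Zhu \cite{WZ04}.
Several families of double integrals remain to be estimated, with twenty-nine
cases left to individual verification.
We know of no other treatment of the whole family.
The case $k=0$ also falls under Mallory's later work on blow-ups of
$\bbP^1$-bundles \cite{Mal24}.

Our proof turns on the expected order of vanishing $\sigma$ of $-K_X$ along the
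exceptional divisor.
Up to a change of variable, the integral defining $\sigma$ is one of those in
\cite{Del22}.
We observe that its normalized integrand is monotone in the codimension, which
removes the case by case verification.
If $\sigma>1$, the exceptional divisor destabilizes $X$.
If $\sigma<1$, we average the inequality defining the Legendre transform over a
trapezoid.
This bounds the potentials of the continuity method from below by one fixed
singular function, and the $C^0$-estimate follows in a few lines.
The results we quote hold on any Fano manifold and are stated where they are
used: two necessary conditions involving K-semistability, the invariance of the
Futaki character, the Aubin-Yau continuity method, and Ko{\l}odziej's estimate.

Several ideas come from earlier work.
The symmetry group, the trapezoid and its measure are those of \cite{Del22}.
Lemma~\ref{lem_orbit}, which we prove directly, is a special case of formulas
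in \cite{DelHoro}; for a single affine quadric such computations go back to
\cite{PW91,Ste93}.
The Monge-Ampère energy is written as the integral of a Legendre transform in
\cite{Don08,BB13} for toric varieties, and its behavior along the continuity
path is classical \cite{Tia00}.
Closest to our existence argument are \cite{LZ17,LTZ20}, where Legendre
transforms are used to deduce properness of the Ding functional from a
barycenter condition on group compactifications.
Solitons are excluded, as in \cite{Del22,MT22}, by showing that the soliton
vector field would have to vanish.

In Section~\ref{sec_unstable} we describe the manifolds, compare $\sigma$ with
$1$, and prove the first half of Theorem~\ref{thm_main}.
In Section~\ref{sec_KE} we describe the invariant metrics and prove the second
half.

\section{Unstable blow-ups}
\label{sec_unstable}

\subsection{Description of the manifolds}

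If $k=n-1$, the blow-up is $Q^n$ itself, which is homogeneous and hence
Kähler-Einstein.
From now on we assume $k\leq n-2$ and set
\[ a=k+1\geq 1,\qquad b=n-k-1\geq 1,\qquad\text{so that } a+b=n. \]
Write $z\cdot z=\sum z_j^2$.
In suitable coordinates $(z,w)\in\bbC^{a+1}\oplus\bbC^{b+1}$,
\[ Q^n=\{[z:w]\mid z\cdot z=w\cdot w\},\qquad Q^k=Q^n\cap\{w=0\}. \]
The blow-up $X=\Bl_{Q^k}(Q^n)$ is the closure in $Q^n\times\bbP^b$ of the graph
of $[z:w]\mapsto[w]$, and its exceptional divisor is $E=Q^k\times\bbP^b$.
Let $H$ and $L$ be the pull-backs of the hyperplane classes of $Q^n$ and
$\bbP^b$. Then $L=H-E$, and
\[ -K_X=nH-bE=aH+bL \]
is ample.
The product of real orthogonal groups $K=\GO(a+1)\times\GO(b+1)$ acts on $X$.

\begin{lem}
\label{lem_soliton}
Every Kähler-Ricci soliton on $X$ is Kähler-Einstein.
\end{lem}

\begin{proof}
A holomorphic vector field on $X$ descends to $Q^n$ by Hartogs' theorem, so it
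comes from $\mathfrak{so}_{n+2}(\bbC)$.
Its flow preserves $Q^k$, the locus over which $X\to Q^n$ has fibers of
positive dimension.
It therefore preserves the span $\bbC^{a+1}$ of $Q^k$ and the orthogonal
complement $\bbC^{b+1}$.
So the vector field is a linear combination of the rotations
$z_j\partial_{z_l}-z_l\partial_{z_j}$ and
$w_j\partial_{w_l}-w_l\partial_{w_j}$.
Each of these is sent to its opposite by a coordinate reflection in $K$.

Write $\Ric(\omega)-\omega=\ddbar h$ with $h$ real.
The linear form $\Fut(\xi)=\int_X\xi(h)\,\omega^n$ on holomorphic vector fields
is independent of the Kähler form $\omega\in 2\pi c_1(X)$ \cite{Fut83}.
It is thus invariant under automorphisms, and so it vanishes here.
If $(\omega,\xi)$ is a soliton, then $\xi$ is the $(1,0)$-gradient of $h$.
Hence $0=\Fut(\xi)=\int_X|\bar{\partial}h|^2\omega^n$, and $h$ is constant.
\end{proof}

\subsection{Numerical data associated to the exceptional divisor}

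Set $v(r)=\vol(-K_X-rE)$ and
\[ \sigma=\frac{1}{v(0)}\int_0^{\infty}v(r)\,\dint r. \]
For $0\leq r\leq a$, the class $-K_X-rE=(a-r)H+(b+r)L$ is nef, so $v(r)$ is its
top self-intersection.
Since $E=Q^{a-1}\times\bbP^b$, we get
\[ -v'(r)=n\big((a-r)H+(b+r)L\big)^{n-1}\cdot E
=2n\binom{n-1}{b}(a-r)^{a-1}(b+r)^b. \]
Moreover $v(a)=(nL)^n=0$, so $v(r)=0$ for all $r\geq a$.
Integration by parts gives
\begin{equation}
\label{eqn_sigma}
\sigma=\frac{\int_0^a r\,(a-r)^{a-1}(b+r)^b\,\dint r}
{\int_0^a(a-r)^{a-1}(b+r)^b\,\dint r}.
\end{equation}
For example, $\Bl_{Q^3}(Q^5)$ has $v(r)=2(4-r)^4(9+4r)$ on $[0,4]$, and
$\sigma=\frac{28}{27}$.

\subsection{Non-existence of Kähler-Ricci solitons}

\begin{lem}
\label{lem_sign}
If $a\geq 3$ and $a+b\geq 5$, then $\sigma>1$. Otherwise $\sigma<1$.
\end{lem}

\begin{proof}
By \eqref{eqn_sigma}, $\sigma-1$ has the sign of
\[ I(a,b)=\int_0^a(a-r)^{a-1}(r-1)\,g_b(r)\,\dint r, \]
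where
\[ g_b(r)=\Big(\frac{b+r}{b+1}\Big)^b=\exp\int_1^r\frac{b}{b+x}\,\dint x. \]
For $x\geq 0$, the quotient $\frac{b}{b+x}$ is nondecreasing in $b$ and at most
$1$. Therefore, on both sides of $r=1$,
\begin{equation}
\label{eqn_monotone}
(r-1)\,g_b(r)\leq(r-1)\,g_{b+1}(r)\leq(r-1)\,e^{r-1}\qquad(r\geq 0).
\end{equation}

If $a=1$, the integrand of $I(a,b)$ is negative on $(0,1)$.
If $a=2$, then \eqref{eqn_monotone} gives
\[ I(2,b)\leq\int_0^2(2-r)(r-1)e^{r-1}\,\dint r=\frac{7-e^2}{e}<0. \]

Now let $a\geq 3$.
By Euler's beta integral, the probability measure on $[0,a]$ proportional to
$(a-r)^{a-1}\dint r$ has moments
\[ M_j(a)=j!\prod_{l=1}^{j}\frac{a}{a+l}, \]
which increase with $a$.
Since $(r-1)(r+1)=r^2-1$, the number $I(a,1)$ has the sign of $M_2(a)-1$.
As $M_2(3)=\frac{9}{10}$ and $M_2(4)=\frac{16}{15}$, it is negative for $a=3$
and positive for $a\geq 4$.
Since $(r-1)(r+2)^2=r^3+3r^2-4$, the number $I(a,2)$ has the sign of
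\[ M_3(a)+3M_2(a)-4\geq M_3(3)+3M_2(3)-4
=\frac{27}{20}+\frac{27}{10}-4=\frac{1}{20}. \]
By \eqref{eqn_monotone}, $I(a,b)\geq I(a,2)>0$ for all $b\geq 2$.
\end{proof}

The first half of Theorem~\ref{thm_main} follows.

\begin{cor}
If $n\geq 5$ and $2\leq k\leq n-2$, then $X$ is K-unstable and carries no
Kähler-Ricci soliton.
\end{cor}

\begin{proof}
By \cite{Fuj16}, every nonzero effective divisor $D$ on a K-semistable Fano
manifold $Y$ satisfies
$\int_0^{\infty}\vol(-K_Y-rD)\,\dint r\leq\vol(-K_Y)$.
Here $\sigma>1$ by Lemma~\ref{lem_sign}, so $X$ is K-unstable.
Kähler-Einstein Fano manifolds are K-semistable (see \cite{Ber16}), so $X$ is
not Kähler-Einstein.
By Lemma~\ref{lem_soliton}, it carries no soliton.
\end{proof}

\section{The remaining blow-ups}
\label{sec_KE}

It remains to show that $X$ is Kähler-Einstein when $\sigma<1$.
In this section $c$ denotes positive constants depending only on $a$ and $b$.

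\subsection{The open orbit}

Let $A_m=\{z\in\bbC^{m+1}\mid z\cdot z=1\}$.
The map $(z,w)\mapsto[z:w]$ makes $A_a\times A_b$ an unramified double cover of
a Zariski open subset of $X$.
The residue form $\Omega_m=\dint z_1\wedge\dots\wedge\dint z_m/z_0$ on $A_m$ is
holomorphic, nowhere zero, and $\GO(m+1)$-invariant up to sign.
Let $\dint V=|\Omega_a\wedge\Omega_b|^2$ be the resulting $K$-invariant volume
form.

The real and imaginary parts of a point $z\in A_m$ are orthogonal, and their
squared norms differ by $1$.
So the $\GO(m+1)$-orbit of $z$ contains $\gamma(s)$ and $\gamma(-s)$, where
\[ \gamma(s)=\big(\cosh\tfrac{s}{2},\,i\sinh\tfrac{s}{2},\,0,\dots,0\big),
\qquad\cosh s=|z|^2. \]
The $K$-orbits in $A_a\times A_b$ are thus the fibers of the map $(s,t)$ to
$[0,\infty)^2$ defined by $\cosh s=|z|^2$ and $\cosh t=|w|^2$.
A smooth $K$-invariant function $U$ is determined by
$u(s,t)=U(\gamma(s),\gamma(t))$, which is smooth on $\bbR^2$ and even in each
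variable. Set
\[ J(s,t)=(\sinh s)^{a-1}(\sinh t)^{b-1}. \]

\begin{lem}
\label{lem_orbit}
Let $U$ be a smooth real $K$-invariant function on $A_a\times A_b$.
\begin{enumerate}
\item If $\ddbar U>0$, then the Hessian $D^2u$ is positive definite on
$\bbR^2$. If $\ddbar U=0$, then $U$ is constant.
\item The images of the measures $\dint V$ and $(\ddbar U)^n$ under $(s,t)$ are
\[ c\,J\,\dint s\,\dint t\qquad\text{and}\qquad
c\,u_s^{a-1}u_t^{b-1}\det(D^2u)\,\dint s\,\dint t, \]
where $u_s$ and $u_t$ are the partial derivatives of $u$.
\end{enumerate}
\end{lem}

\begin{proof}
Along $\gamma$, use the local holomorphic coordinates
$(\zeta,\eta)\in\bbC\times\bbC^{m-1}$ on $A_m$ given by
\[ z=(\rho\cosh\zeta,\;i\rho\sinh\zeta,\;\eta),\qquad
\rho=\sqrt{1-\eta\cdot\eta}. \]
In these coordinates
$\Omega_m=i\,\dint\zeta\wedge\dint\eta_1\wedge\dots\wedge\dint\eta_{m-1}$, and
\begin{equation}
\label{eqn_s}
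\cosh s=|1-\eta\cdot\eta|\cosh(\zeta+\bar{\zeta})+|\eta|^2.
\end{equation}
Write $(\zeta,\eta)$ for the coordinates on $A_a$ and $(\zeta',\eta')$ for
those on $A_b$.
On the surface $\eta=0$, $\eta'=0$ we have
$U=u(\zeta+\bar{\zeta},\zeta'+\bar{\zeta}')$, whose complex Hessian is $D^2u$.
This proves (1), since an even affine function is constant.

For (2) we may discard the null set $\{st=0\}$.
We have $|1-\eta\cdot\eta|=1-\operatorname{Re}(\eta\cdot\eta)+O(|\eta|^4)$, and
$\operatorname{Re}(\eta\cdot\eta)$ is pluriharmonic.
So \eqref{eqn_s} gives, at a point $\gamma(s)$ with $s>0$,
\begin{equation}
\label{eqn_dds}
\partial s=\dint\zeta,\qquad
\partial\bar{\partial}s=\frac{1}{\sinh s}\sum_{j=1}^{m-1}
\dint\eta_j\wedge\dint\bar{\eta}_j.
\end{equation}
Consider the real form
$\theta=i(\bar{\partial}s-\partial s)\wedge(\ddbar s)^{m-1}$ on
$\{s>0\}\subset A_m$.
By \eqref{eqn_dds} and invariance,
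\[ \dint\theta=2(\ddbar s)^m=0,\qquad
|\Omega_m|^2=c\,(\sinh s)^{m-1}\,\dint s\wedge\theta. \]
By Stokes' theorem, $\theta$ has the same integral over all the level sets of
$s$, which are compact.
Hence $s$ sends $|\Omega_m|^2$ to $c\,(\sinh s)^{m-1}\dint s$, and this gives
the image of $\dint V$.

By \eqref{eqn_dds} again, the complex Hessian of $U$ at
$(\gamma(s),\gamma(t))$ is block diagonal, with blocks
\[ D^2u,\qquad\frac{u_s}{\sinh s}\,\mathrm{Id}_{a-1},\qquad
\frac{u_t}{\sinh t}\,\mathrm{Id}_{b-1}. \]
Thus $(\ddbar U)^n=c\,u_s^{a-1}u_t^{b-1}\det(D^2u)\,J^{-1}\dint V$, which gives
the second image.
\end{proof}

\subsection{Polytope, measure and barycenter}

Let $\nu$ be the probability measure proportional to
$x^{a-1}y^{b-1}\dint x\,\dint y$ on the trapezoid
\[ \Delta=\{(x,y)\mid 0\leq x\leq a,\ 0\leq y\leq n-x\}, \]
and let $(\bar{x},\bar{y})$ be its barycenter.
The variable $x$ has density proportional to $x^{a-1}(n-x)^b$, which is the
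weight in \eqref{eqn_sigma} for $r=a-x$.
For fixed $x$, the mean of $y$ is $\frac{b}{b+1}(n-x)$, and $n-x\geq b$. Hence
\begin{equation}
\label{eqn_bar}
\bar{x}=a-\sigma,\qquad\bar{y}\geq\frac{b^2}{b+1}>b-1.
\end{equation}

The Fubini-Study forms of $\bbP^{n+1}$ and $\bbP^b$ give the $K$-invariant
Kähler form
\[ \omega_0=\ddbar\big(a\log(|z|^2+|w|^2)+b\log|w|^2\big)\in 2\pi c_1(X). \]
Its potential on $A_a\times A_b$ corresponds to
\[ u_0(s,t)=a\log(\cosh s+\cosh t)+b\log\cosh t. \]
Let $\mu$ be the smooth volume form of mass one on $X$ with
$-\ddbar\log\mu=\omega_0$. It is unique, hence $K$-invariant.
For a \emph{Kähler potential}, that is, a smooth function $\varphi$ on $X$ with
$\omega_0+\ddbar\varphi>0$, we set
$\MA(\varphi)=(\omega_0+\ddbar\varphi)^n/\int_X\omega_0^n$.
We regard $K$-invariant functions on $X$ as functions of $(s,t)\in\bbR^2$, as
above.

\begin{lem}
\label{lem_measures}
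Let $\varphi$ be a $K$-invariant Kähler potential and $u=u_0+\varphi$.
Then $\nabla u$ is a diffeomorphism from $(0,\infty)^2$ onto the interior of
$\Delta$, and the Legendre transform
\[ u^*(x,y)=\sup_{(s,t)\in\bbR^2}\big(xs+yt-u(s,t)\big) \]
is bounded on $\Delta$.
For every continuous $K$-invariant function $f$ on $X$,
\begin{align}
\int_Xf\,\MA(\varphi)&=\int_{\Delta}f\circ(\nabla u)^{-1}\,\dint\nu,
\label{eqn_MA}\\
\int_Xf\,\mu&=c\int_{(0,\infty)^2}f\,e^{-u_0}J\,\dint s\,\dint t.
\label{eqn_mu}
\end{align}
\end{lem}

\begin{proof}
Up to a bounded function, $u$ equals $a\max(|s|,|t|)+b|t|$.
This is the support function of the hexagon
$P=\{|x|\leq a,\ |x|+|y|\leq n\}$, so $u^*$ is bounded on $P$.
Moreover $u-xs-yt$ attains its minimum when $(x,y)$ is interior to $P$, and is
unbounded below when $(x,y)\notin P$.
Since $D^2u>0$, it follows that $\nabla u$ is a diffeomorphism from $\bbR^2$
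onto the interior of $P$.
By evenness, $u_s$ has the sign of $s$ and $u_t$ has the sign of $t$.
So the open quadrant is sent onto the interior of $\Delta$.

Formula \eqref{eqn_MA} follows from Lemma~\ref{lem_orbit}(2) by the change of
variables $(x,y)=\nabla u$, both measures having mass one.
The function $\log(\mu/\dint V)+u_0$ on $A_a\times A_b$ is invariant and
pluriharmonic, hence constant.
So \eqref{eqn_mu} also follows from Lemma~\ref{lem_orbit}(2).
\end{proof}

\subsection{Existence of Kähler-Einstein metrics}

Consider Aubin's equations
\begin{equation}
\label{eqn_path}
\MA(\varphi_{\tau})=e^{-\tau\varphi_{\tau}}\mu,\qquad 0\leq\tau\leq 1.
\end{equation}
A solution at $\tau=1$ gives a Kähler-Einstein metric.
We use two classical facts.
\begin{itemize}
\item \emph{The continuity method} \cite{Yau78,Aub84} (see also \cite{Tia00}).
There are $T\in(0,1]$ and a smooth family $(\varphi_{\tau})_{0<\tau<T}$ of
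$K$-invariant Kähler potentials solving \eqref{eqn_path}, with the following
property: if $\sup_X|\varphi_{\tau}|$ stays bounded as $\tau\to T$, then $X$ is
Kähler-Einstein.
\item \emph{Ko{\l}odziej's estimate} \cite{Kol98}.
If a Kähler potential satisfies $\MA(\varphi)=f\mu$ with $\int_Xf^q\mu\leq C$
for some $q>1$, then $\sup\varphi-\inf\varphi$ is bounded in terms of
$(X,\omega_0)$, $q$ and $C$.
\end{itemize}

Together with Lemma~\ref{lem_sign}, the next statement completes the proof of
Theorem~\ref{thm_main}.

\begin{prop}
If $\sigma<1$, then $X$ is Kähler-Einstein.
\end{prop}

\begin{proof}
For $0<\tau<T$, set $u_{\tau}=u_0+\varphi_{\tau}$ and
\[ F(\tau)=\int_{\Delta}u_{\tau}^*\,\dint\nu. \]
We first show that $F$ is nonincreasing. A dot denotes the derivative in
$\tau$.
In the interior of $\Delta$, the supremum defining $u_{\tau}^*$ is attained at
the critical point $(\nabla u_{\tau})^{-1}(x,y)$.
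Hence $\dot{u}_{\tau}^*=-\dot{\varphi}_{\tau}\circ(\nabla u_{\tau})^{-1}$, which
is bounded, locally uniformly in $\tau$.
By \eqref{eqn_MA}, $\dot{F}=-\int_X\dot{\varphi}_{\tau}\MA(\varphi_{\tau})$.
Differentiating $\int_Xe^{-\tau\varphi_{\tau}}\mu=1$ gives
$\int_X(\varphi_{\tau}+\tau\dot{\varphi}_{\tau})\MA(\varphi_{\tau})=0$.
Therefore
\[ \tau^2\dot{F}=\int_X\tau\varphi_{\tau}\,\MA(\varphi_{\tau})
\leq\int_X(e^{\tau\varphi_{\tau}}-1)\,\MA(\varphi_{\tau})=0. \]

Now average the inequality $u_{\tau}(s,t)\geq xs+yt-u_{\tau}^*(x,y)$ over
$(x,y)\in\Delta$ with respect to $\nu$.
For $T/2\leq\tau<T$, this yields
\[ u_{\tau}(s,t)\geq\bar{x}s+\bar{y}t-F(T/2). \]
On the quadrant we also have $u_0\leq n(s+t)+a\log 2$ and
$J\leq e^{(a-1)s+(b-1)t}$.
So for $q>1$, formula \eqref{eqn_mu} gives
\begin{align*}
\int_Xe^{-q\varphi_{\tau}}\mu
&=c\int_{(0,\infty)^2}e^{-qu_{\tau}+(q-1)u_0}J\,\dint s\,\dint t\\
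&\leq C\int_{(0,\infty)^2}
e^{(a-1-q\bar{x})s+(b-1-q\bar{y})t+(q-1)n(s+t)}\,\dint s\,\dint t,
\end{align*}
with $C$ independent of $\tau$.
Since $\sigma<1$, we have $\bar{x}>a-1$ and $\bar{y}>b-1$ by \eqref{eqn_bar}.
We can thus fix $q>1$ so close to $1$ that the last integral converges.

As $e^{-q\tau\varphi_{\tau}}\leq 1+e^{-q\varphi_{\tau}}$, Ko{\l}odziej's
estimate bounds $\sup\varphi_{\tau}-\inf\varphi_{\tau}$ uniformly for
$T/2\leq\tau<T$.
Finally, $\varphi_{\tau}$ vanishes somewhere, because
$\int_Xe^{-\tau\varphi_{\tau}}\mu=\int_X\mu$.
So $\sup_X|\varphi_{\tau}|$ stays bounded, and $X$ is Kähler-Einstein.
\end{proof}

\end{document}
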